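\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Kelvin--Voigt damping: smoothing and decay]{Kelvin--Voigt damped waves under geometric control: smoothing in finite time and the exact decay rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the wave equation with localized Kelvin--Voigt damping on a compact manifold with boundary, in any dimension. For smooth damping coefficients, we prove that the geometric control condition makes the semigroup $C^\infty$ in operator norm once the control time has elapsed. Consequently solutions expand in eigenmodes, and the best exponential decay rate is given by the spectrum. For $C^\beta$ coefficients with $\beta>2$, the semigroup is eventually differentiable, and the resolvent is polynomially bounded in a logarithmic region of optimal slope. For $\beta=2$ eventual differentiability can fail.
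\end{abstract}

\maketitle

\section{Introduction}

Let $\overline\Omega$ be a smooth compact connected Riemannian manifold of dimension $d\ge1$, with interior $\Omega$ and non-empty smooth boundary. The wave equation with Kelvin--Voigt damping $a\ge0$ reads
\begin{equation}\label{eq}
\partial_t^2u-\Delta u-\dv(a\nabla\partial_tu)=0,\qquad u|_{\partial\Omega}=0 .
\end{equation}
It defines a contraction semigroup $e^{t\A}$ on $\HH=H^1_0\times L^2$, with
\begin{gather*}
\A(u,v)=\big(v,\dv(\nabla u+a\nabla v)\big),\\
D(\A)=\{(u,v)\in H^1_0\times H^1_0:\ \dv(\nabla u+a\nabla v)\in L^2\}.
\end{gather*}
The energy $E(t)=\int_\Omega|\nabla u|^2+|\partial_tu|^2$ satisfies $E'=-2\int_\Omega a|\nabla\partial_tu|^2$.

For viscous damping $a\,\partial_tu$, geometric control gives exponential decay \cite{BLR}. Lebeau \cite{Le} then identified the best rate. It is the smaller of a spectral quantity and an average of $a$ along rays, and the spectrum alone does not determine it. For \eqref{eq}, even exponential decay depends on the regularity of $a$: a jump reflects waves and makes the decay polynomial \cite{CLL,BS2}. Following \cite{LR,Te,BC}, Burq and Sun \cite{BS} proved exponential decay under geometric control when $a\in C^1(\overline\Omega)$ and
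\begin{equation}\label{hyp}
|\nabla a|\le Ca^{1/2}.
\end{equation}
This inequality holds whenever $a$ has a non-negative $C^2$ extension across the boundary. Their theorem does not identify the rate. For strings in which the damping sets in gradually, more is known. The decay rates of the eigenmodes tend to infinity with the frequency (Renardy \cite{Re}), and the semigroup is eventually differentiable (Liu, Liu and Zhang \cite{LLZ}). We know of no result of this kind for $d\ge2$.

We show that in every dimension a regular Kelvin--Voigt damping absorbs high frequencies completely, and we deduce the decay rate. Assume that $a\in C^\beta(\overline\Omega)$ with $2<\beta\le\infty$, and set
\[
\omega=\{x\in\overline\Omega:\ a(x)>0\ \text{ or }\ \nabla^2a(x)\ne0\}.
\]
Let $T_\omega$ be the supremum of the lengths of the generalized geodesics that do not meet $\omega$, with $T_\omega=0$ if $\omega=\overline\Omega$. Our geometric control condition is $T_\omega<\infty$. By compactness it holds if every ray meets $\{a>0\}$. We make no assumption on the order of contact of geodesics with $\partial\Omega$.

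\begin{theo}\label{th1}
Let $a\in C^\beta(\overline\Omega)$, $2<\beta\le\infty$, be non-negative and satisfy \eqref{hyp}. Assume that $T_\omega<\infty$. For every integer $k\ge1$, the map $t\mapsto e^{t\A}\in\mathcal L(\HH)$ is of class $C^k$, and $e^{t\A}\HH\subset D(\A^k)$, in the range
\[
t>T_\omega\Big(1+\frac{k+1}{\beta-2}\Big).
\]
In particular, if $a\in C^\infty(\overline\Omega)$, the semigroup is $C^\infty$ in operator norm on $(T_\omega,\infty)$.
\end{theo}

\begin{theo}\label{th2}
Under the same assumptions, let $0<\gamma<1/\max a$. The spectrum of $\A$ in $\{\Re z\ge-\gamma\}$ consists of finitely many eigenvalues of finite multiplicity, all with negative real part. If $\Pi_\gamma$ is the corresponding spectral projector, then
\[
\|e^{t\A}-e^{t\A}\Pi_\gamma\|_{\mathcal L(\HH)}\le C_\gamma e^{-\gamma t},\qquad t\ge0 .
\]
The supremum $\alpha_*$ of those $\alpha$ for which an estimate $E(t)\le Ce^{-\alpha t}E(0)$ holds for all solutions is
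\[
\alpha_*=-2\sup\Re\Spec(\A)=2\min\Big(\frac1{\max a},\ \inf\big\{|\Re z|:\ z\text{ eigenvalue of }\A\big\}\Big)>0 .
\]
\end{theo}

Thus the geometric term of Lebeau's formula disappears. Both theorems follow from a resolvent estimate to the left of the imaginary axis.

\begin{theo}\label{th3}
Under the same assumptions, let $\eps>0$, and let $M>0$ satisfy $MT_\omega<\beta-2$. There is $\lambda_0$ such that the region $|\Im z|\ge\lambda_0$, $\Re z\ge-M\log|\Im z|$ contains no spectrum of $\A$, and in this region
\[
\|(z-\A)^{-1}\|_{\mathcal L(\HH)}\le|z|^\eps e^{T_\omega(\Re z)_-}.
\]
\end{theo}

The last theorem concerns the optimality of the smoothing time, of the slope $(\beta-2)/T_\omega$, and of the condition $\beta>2$. The resolvent norm is taken to be $+\infty$ on the spectrum.

\begin{theo}\label{th4}
\textup{(1)} Let $a\in C^1(\overline\Omega)$, and assume that geodesics have no contact of infinite order with $\partial\Omega$. If a generalized geodesic of length $T$ avoids $\supp a$, then $e^{T\A}\HH\not\subset D(\A)$.

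\textup{(2)} Let $\Omega=(-1,1)$ and $2\le\beta<\infty$. There is $a\in C^\beta(\overline\Omega)$ satisfying \eqref{hyp}, zero on $[-1,0]$ and positive on $(0,1]$, so that $T_\omega=2$, and there is a sequence $z_j$ with
\[
|\Im z_j|\to\infty,\qquad\frac{\Re z_j}{\log|z_j|}\to-\frac{\beta-2}{T_\omega},\qquad\|(z_j-\A)^{-1}\|\ge|z_j|^j .
\]
For $\beta=2$ the semigroup is not eventually differentiable.
\end{theo}

In Section~\ref{s2} we reduce Theorems \ref{th1}--\ref{th3} to a statement about quasimodes. Their amplitude may vary along rays by large powers of the frequency, which a defect measure cannot record. We therefore work with the function $s(\rho)$ such that the quasimode has size $h^{s(\rho)}$ near the point $\rho$ of phase space. As in \cite{BS}, the damping term is not a perturbation, and commuting with it produces errors that are a priori as large as the main term. Section~\ref{s3} shows that these errors gain a power of $h$, because they live on sets too thin to carry a wave. In Section~\ref{s4} we construct an escape function and approximate semi-classical measures. Section~\ref{s5} proves a transport inequality, and Section~\ref{s6} turns it into a minimum principle for $s$. Theorem~\ref{th4} is proved in Section~\ref{s7}.

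Several tools come from elsewhere. The cutoff in the size of $a$ and the use of \eqref{hyp} come from \cite{BS}. Multipliers of the form $\psi_0+\psi_1\xi_d$ are those of \cite{MS}. Escape functions with an inequality at the boundary go back to \cite{MRS}, and we construct ours by the smoothing method of converse Lyapunov theory \cite{CLS}. Logarithmic weights are standard in the study of resonances \cite{Ma}.

\begin{rema}
Suppose that $a$ is smooth and that $\{a=0\}$ is a closed ball inside a Euclidean domain. Then Theorems \ref{th1} and \ref{th4} show that the smoothing time is exactly the diameter of the ball. In general it lies between the control times of $\supp a$ and of $\omega$. If the Hessian of $a$ is non-zero at every zero of $a$, then $T_\omega=0$ and the smoothing is immediate.
\end{rema}

\begin{rema}
The microlocal result behind these theorems, Proposition~\ref{main}, requires no control condition. For smooth $a$, it shows that eigenfunctions with eigenvalues in a logarithmic region are negligible at every point all of whose backward rays meet $\omega$.
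\end{rema}

\section{Contradiction argument}\label{s2}

Let $\PP(z)=z^2-\dv(1+za)\nabla:H^1_0\to H^{-1}$. For $z\ne0$, the equation $(z-\A)(u,v)=(f,g)$ is equivalent to
\begin{equation}\label{red}
\PP(z)v=zg+\Delta f,\qquad u=(v+f)/z .
\end{equation}
Hence $z-\A$ is invertible exactly when $\PP(z)$ is. By conjugation it suffices to treat $\Im z<0$. We write
\[
z=-\frac ih-\tau,\qquad\Lambda=\log\frac1h,\qquad-1\le\tau\le M\Lambda,\qquad\zeta=hz,\qquad\theta=1+za,
\]
and we set $P=-h^2\Delta-1$ and $L=h^2\PP(z)$. Then
\begin{equation}\label{L}
\begin{gathered}
L=\theta(P+1)+\zeta^2-\zeta\nabla a\cdot h\nabla,\\
\theta=1-\tau a-ia/h,\qquad\zeta^2=-1+2ih\tau+h^2\tau^2 .
\end{gathered}
\end{equation}
Throughout, $h$ is small, $\|\cdot\|$ is the $L^2$ norm, and $H^k_h$ denotes the semi-classical Sobolev spaces. For $v\in H^1_0$,
\begin{equation}\label{form}
(Lv,v)=\int_\Omega\theta|h\nabla v|^2+\zeta^2\|v\|^2 .
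\end{equation}
Since $\Re\theta-\Im\theta\ge1$, this identity, \eqref{L} and elliptic regularity give
\begin{equation}\label{ell}
\|v\|_{H^1_h}\le C\big(\|v\|+\|Lv\|_{H^{-1}_h}\big),\qquad\|v\|_{H^2_h}\le C\big(\|v\|+\|Lv\|\big).
\end{equation}

\begin{prop}\label{semi}
Under the assumptions of Theorem~\ref{th3}, for $h$ small enough and all $u\in H^2\cap H^1_0$,
\[
\|u\|\le h^{-1-\eps}e^{T_\omega\tau_+}\|Lu\| .
\]
\end{prop}

We first derive the three theorems from this proposition.

\begin{proof}[Proof of Theorem~\ref{th3}]
For $\Re z\ge1$ the bound holds because the semigroup is contractive. Otherwise let $B=h^{-1-\eps}e^{T_\omega\tau_+}$. By \eqref{form}, $L$ is Fredholm of index zero, so Proposition~\ref{semi} makes it invertible. By \eqref{ell}, $L^{-1}$ is $O(B)$ from $L^2$ to $H^1_h$. It equals its transpose, so it is $O(B)$ from $H^{-1}_h$ to $L^2$, and then to $H^1_h$ by \eqref{ell} again. As $\|h^2(zg+\Delta f)\|_{H^{-1}_h}\le Ch\|(f,g)\|_\HH$, formula \eqref{red} gives $\|(z-\A)^{-1}\|\le ChB$. This suffices, since $\eps$ is arbitrary.
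\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
For $t$ in the stated range, choose $M$ and $\eps<1$ with $MT_\omega<\beta-2$ and $M(t-T_\omega)>k+1+\eps$. Let $\Gamma$ consist of the two curves $\Re z=-M\log|\Im z|$, $|\Im z|\ge\lambda_0$, joined by horizontal segments to the segment $\Re z=1$, $|\Im z|\le\lambda_0$. For $U\in D(\A^2)$, the Laplace inversion formula on $\Re z=1$ can be deformed to
\begin{equation}\label{contour}
e^{t\A}U=\frac1{2\pi i}\int_\Gamma e^{zt}(z-\A)^{-1}U\,dz .
\end{equation}
Indeed $(z-\A)^{-1}U=z^{-1}(U+(z-\A)^{-1}\A U)$, so the integrand is $O(|z|^{\eps-1})$ between the two contours. On $\Gamma$ we have $\|e^{zt}(z-\A)^{-1}\|\le C|z|^{\eps-M(t-T_\omega)}$. The integral and its first $k$ derivatives in $t$ therefore converge in operator norm, and \eqref{contour} extends to all $U\in\HH$. Differentiability of the orbits gives the inclusion in $D(\A^k)$.
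\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
For $\Re z>-1/\max a$, the function $\Re(1+za)$ is positive on $\overline\Omega$. So $\PP(z)$ is a holomorphic Fredholm family there, and it is invertible for $z\ge0$. By \eqref{red}, and since $\A$ is invertible, the spectrum in this half-plane consists of isolated eigenvalues of finite multiplicity.

If $\PP(z)v=0$ with $z\in i\R\setminus\{0\}$, then $a\nabla v=0$ and $\Delta v=z^2v$. Thus $v$ vanishes on $\{a>0\}$, hence everywhere by unique continuation. All eigenvalues therefore have negative real part. By Theorem~\ref{th3}, finitely many lie in $\{\Re z\ge-\gamma\}$. Take $\lambda_0$ large and move the vertical part of $\Gamma$ just to the left of $\Re z=-\gamma$. The residues give $e^{t\A}\Pi_\gamma$, and the remaining integral is $O(e^{-\gamma t})$.

Finally, let $v_n\in C_c^\infty(\Omega)$ satisfy $\|\nabla v_n\|=1$, with supports shrinking to a maximum point of $a$. Then $\PP(-1/\max a)v_n\to0$ in $H^{-1}$, so $-1/\max a\in\Spec(\A)$. The formula for $\alpha_*$ follows.
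\end{proof}

Suppose now that Proposition~\ref{semi} is false. Along a sequence $h\to0$, we obtain functions $u=u_h\in H^2\cap H^1_0$ and numbers $N,\kappa>0$ such that
\begin{equation}\label{seq}
\begin{gathered}
\|u\|\to1,\qquad f:=Lu=O_{L^2}(h^{1+N+\kappa}),\\
\tau/\Lambda\to m\in[0,\infty),\qquad N+\kappa\le\beta-2,
\end{gathered}
\end{equation}
and moreover $N>mT_\omega$. We may take $\beta$ finite and $\kappa$ as small as we like. Until the end of Section~\ref{s6} we use only \eqref{hyp} and \eqref{seq}.

\section{A priori estimates}\label{s3}

We begin by removing the region where $a\ge2h^{5/4}$.

\begin{lemma}\label{agmon}
After changing $u$ by $O(h^N)$ in $H^2_h$, we may assume that \eqref{seq} holds and that $\supp u\subset\{a\le2h^{5/4}\}$.
\end{lemma}

\begin{proof}
For $k\ge1$, let $c_k=1-2^{-k}$ and let $Y_k$ be the $H^1_h$ norm of $u$ on $\{a\ge c_kh^{5/4}\}$. By \eqref{ell}, $Y_1=O(1)$. Let $\chi=\chi_k(h^{-5/4}a)$, where $\chi_k$ is smooth, equal to $0$ below $c_k$ and to $1$ above $c_{k+1}$. By \eqref{hyp}, $|h\nabla\chi|\le Ch^{3/8}$. Also $|\theta|\le2$ where $\nabla\chi\ne0$. Hence
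\[
(f,\chi^2u)=\int\theta|\chi h\nabla u|^2+\zeta^2\|\chi u\|^2+O(h^{3/8}Y_k^2).
\]
The imaginary and real parts give
\begin{align*}
h^{1/4}\|\chi h\nabla u\|^2&\le C\big(h\Lambda\|\chi u\|^2+\|f\|\|\chi u\|+h^{3/8}Y_k^2\big),\\
\|\chi u\|^2&\le C\big(\|\chi h\nabla u\|^2+\|f\|\|\chi u\|+h^{3/8}Y_k^2\big).
\end{align*}
Thus $Y_{k+1}^2\le C_k(h^{1/8}Y_k^2+h^{-1/2}\|f\|^2)$. After finitely many steps, $u$ is $O(h^{3/4+N+\kappa})$ in $H^1_h(\{a\ge h^{5/4}\})$.

Replace $u$ by $\chi_0(h^{-5/4}a)u$, with $\chi_0=1$ below $1$ and $\chi_0=0$ above $2$. The commutator of this cutoff with $L$ is a first order semi-classical operator. Its coefficients are $O(h^{3/8})$ and supported in $\{a\ge h^{5/4}\}$, so \eqref{seq} is preserved. By \eqref{ell}, the change in $u$ is $O(h^N)$ in $H^2_h$.
\end{proof}

We use the notation
\[
|v|_2^2=|v|^2+|h\nabla v|^2+|h^2\nabla^2v|^2,
\]
and the weights
\[
w=(1+a/h^2)^{1/2},\qquad\sigma=|\nabla a|+h|\nabla^2a|+a+h^2 .
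\]
By \eqref{hyp}, $|h\nabla w|+|h^2\nabla^2w|\le C$ and $\sigma\le Chw$. On $\{a\le4h^{5/4}\}$ we also have
\begin{equation}\label{small}
w\le Ch^{-3/8},\qquad|za|\le Ch^{5/8}w,\qquad\theta=1+o(1).
\end{equation}

\begin{lemma}\label{weighted}
Let $v\in H^2\cap H^1_0$ be supported in $\{a\le4h^{5/4}\}$, and set $\mathcal N=\Lambda^{1/2}\|v\|+h^{-1}\|w^{-1}Lv\|$. Then
\[
\big\|w|v|_2\big\|\le C\mathcal N,\qquad\|Pv\|\le Ch^{5/8}\mathcal N .
\]
\end{lemma}

\begin{proof}
We have $|(Lv,v)|\le h\mathcal N\|wv\|$. The two parts of \eqref{form} then give
\[
\|wh\nabla v\|^2\le C\mathcal N^2+C\mathcal N\|wv\|.
\]
Pairing $Lv$ with $w^2v$ and using \eqref{small}, we get
\[
\|wv\|^2\le C\big(\|wh\nabla v\|^2+\|v\|^2+h^{1/4}\mathcal N\|wv\|\big).
\]
Hence $\|wv\|+\|wh\nabla v\|\le C\mathcal N$. By \eqref{L},
\[
\theta Pv=Lv-(za+1+\zeta^2)v+\zeta\nabla a\cdot h\nabla v,
\]
and \eqref{small} gives the bound on $Pv$. It follows that $\|wh^2\Delta v\|\le C\mathcal N$. Elliptic regularity applied to $wv$ completes the proof.
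\end{proof}

A \emph{chart} will be either a coordinate ball in $\Omega$, or a half-ball in geodesic normal coordinates $x=(x',x_d)$ in which $\Omega=\{x_d>0\}$. In a chart we multiply functions by $(\det g)^{1/4}$, so that scalar products are taken with respect to Lebesgue measure. We extend the metric to $\R^d$, keeping it uniformly elliptic with bounded derivatives. The principal symbol of $P$ is $p=|\xi|_x^2-1$. In a boundary chart,
\[
P=(hD_d)^2-R(x,hD_{x'}),\qquad p=\xi_d^2-r(x,\xi'),
\]
with $R$ symmetric. We write $\underline v$ for the extension of $v$ by zero, and a subscript $\partial$ refers to $L^2(\{x_d=0\})$. Functions supported in a chart are always supported in a fixed compact part of it.

\begin{lemma}\label{green}
Let $v_0,v_1\in H^2\cap H^1_0$ be supported in a boundary chart, and let $V=v_0+hD_dv_1$. Then
\begin{equation}\label{rellich}
h\Re(hD_dv_0,hD_dv_1)_\partial=\Im\big[(Pv_0,V)+(Pv_1,hD_dV)+([P,hD_d]v_1,V)\big].
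\end{equation}
If $v\in H^2\cap H^1_0$ is supported in a chart, with $\|v\|_{H^2_h}\le1$ and $\|Pv\|\le h^{1/2}$, then
\begin{equation}\label{trace}
\|hD_dv\|_\partial\le Ch^{-1/4},\qquad\|P\underline v\|_{H^{-1}_h(\R^d)}\le Ch^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
By density we may take $v_0,v_1$ smooth. Integration by parts gives
\begin{gather*}
\Im(PV,V)=h\Re(hD_dV,V)_\partial,\\
(hD_dPv_1,V)=(Pv_1,hD_dV)+ih(Pv_1,V)_\partial .
\end{gather*}
On the boundary, $V=hD_dv_1$ and $hD_dV=hD_dv_0+Pv_1$. Insert $PV=Pv_0+hD_dPv_1+[P,hD_d]v_1$ in the first identity. The boundary terms containing $Pv_1$ cancel, and \eqref{rellich} follows.

The choice $v_0=v_1=v$ gives the first bound in \eqref{trace}. The second follows from $P\underline v=\underline{Pv}-ih\,(hD_dv)|_{x_d=0}\otimes\delta_{x_d=0}$ and the trace theorem.
\end{proof}

The bound $\sigma\le Chw$ alone only gives $O(h)$ for the integral in the next lemma. The gain of a power of $h$ is the key to the whole argument.

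\begin{lemma}\label{thin}
There is $\kappa_0>0$, depending only on $\beta$, with the following property. If $v\in H^2\cap H^1_0$ is supported in a chart, $\|w|v|_2\|\le1$ and $\|Pv\|\le h^{1/2}$, then
\[
\int\sigma|v|_2^2\le Ch^{1+\kappa_0}.
\]
\end{lemma}

\begin{proof}
Let $J=h^{-\kappa_0}$, $\ell=J^{28}h$ and $\beta'=\min(\beta,3)$. Choose $\kappa_0$ so small that
\[
\ell^{\beta'-1}\le h,\qquad(J^3h)^{\beta'}\le h^2,\qquad h^{1/4}+\ell\le J^{-28}.
\]
On $\{a\ge J^2h^2\}$ we have $\sigma\le Chw^2/J$, so this region contributes $O(h/J)$. On its complement, $\sigma\le CJh$. Let $\mathcal E$ be the part of the complement where $x_d\le J^3h$ (in a boundary chart) or $|\nabla^2a|\ge J^{-4}$. At any other point $x$ of the complement, Taylor's formula gives, for every unit vector $e$,
\[
0\le a(x-J^3he)\le-J^3h\,e\cdot\nabla a(x)+CJ^2h^2 .
\]
So $\sigma\le Ch/J$ at such points. It remains to prove that $\int_{\mathcal E}|v|_2^2\le CJ^{-2}$. By elliptic estimates on balls of radius $h$, up to the boundary, it suffices to prove
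\begin{equation}\label{slabgoal}
\int_{\mathcal E'}|\underline v|^2\le CJ^{-2},
\end{equation}
where $\mathcal E'$ is the $3h$-neighbourhood of $\mathcal E$.

Tile $\R^d$ by cubes $Q$ of side $\ell$ and centre $x_Q$. Let $x_0,x\in\mathcal E\cap2Q$, with $|\nabla^2a(x_0)|\ge J^{-4}$. By \eqref{hyp}, $\nabla a=O(Jh)$ at both points, and hence
\[
|\nabla^2a(x_0)(x-x_0)|\le CJh+C\ell^{\beta'-1}\le CJh .
\]
Therefore $\mathcal E'\cap Q$ lies in the union of two slabs of width $CJ^5h$.

Let $v_Q=\chi_Q\underline v$, where $\chi_Q$ is a cutoff at scale $\ell$ that equals $1$ on $Q$ and is supported in $2Q$. Freezing the coefficients and using \eqref{trace}, we find
\[
\sum_Q\|p(x_Q,hD)v_Q\|_{H^{-1}_h}^2\le C(h^{1/4}+h/\ell+\ell)^2\le CJ^{-56}.
\]
Write $v_Q=v_Q'+v_Q''$, where $v_Q'$ is the part with semi-classical frequencies in the shell $|p(x_Q,\xi)|\le J^{-14}$. Then $\sum_Q\|v_Q''\|^2\le CJ^{-28}$. Every line meets the shell in a set of length $O(J^{-7})$. By the Cauchy--Schwarz inequality and Plancherel's theorem, the integral of $|v_Q'|^2$ over any hyperplane is at most $Ch^{-1}J^{-7}\|v_Q\|^2$. Its integral over the two slabs is thus at most $CJ^{-2}\|v_Q\|^2$. Summing over $Q$ proves \eqref{slabgoal}.
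\end{proof}

From now on we assume $\kappa<\min(\kappa_0,1/10)$.

\section{Geometry, semi-classical measures}\label{s4}

\subsection{Geometry}
Regard $\overline\Omega$ as part of a larger open manifold $\widetilde\Omega$, and let $X=\frac12H_p$ be the geodesic vector field. In a boundary chart,
\[
X=\xi_d\partial_{x_d}+\tfrac12(\partial_{x_d}r)\partial_{\xi_d}-\tfrac12H'_r,
\]
where $H'_r$ is the Hamiltonian field of $r$ in the variables $(x',\xi')$. A point of $S^*\overline\Omega$ with $x_d=0$ is \emph{incoming}, \emph{glancing} or \emph{outgoing} according as $\xi_d<0$, $\xi_d=0$ or $\xi_d>0$.

A \emph{generalized geodesic} \cite{MS}, \cite[\S24.3]{Ho} follows $X$ over $\Omega$ and is reflected at incoming points. At a glancing point it is differentiable, with velocity $X$ if $\partial_{x_d}r>0$, and with velocity $-\frac12H'_r$ if $\partial_{x_d}r\le0$.

For $\rho\in S^*\overline\Omega$, let $T(\rho)$ be the supremum of the lengths of the generalized geodesics that avoid $\omega$ and end at $\rho$, up to reflection. We put $T(\rho)=0$ over $\omega$, so that $T_\omega=\sup T$. Define the compact sets
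\[
K=\{x\in\overline\Omega\setminus\omega,\ |\xi|=1\},\qquad K_\partial=\{x\in\partial\Omega\setminus\omega,\ |\xi|\le1\}.
\]

\begin{lemma}[Escape function]\label{escape}
Let $\rho_0\in K$ and $T>T(\rho_0)$. There is a smooth function $G:T^*\widetilde\Omega\to[0,1]$ such that
\[
G(\rho_0)\ge e^{-T},\qquad XG\le-G\ \text{ on }K,\qquad\partial_{\xi_d}G\le0\ \text{ on }K_\partial .
\]
\end{lemma}

\begin{proof}
Embed $T^*\widetilde\Omega$ in some $\R^n$, and write $Y=\partial_{\xi_d}$. An \emph{$\eps$-chain} is a finite polygonal path in $\R^n$ each of whose sides lies in an open ball $B(\rho,\eps)$ and is run
\begin{itemize}
\item either with velocity $X(\rho)$, where $\rho\in K$,
\item or with velocity $Y(\rho)$, where $\rho\in K_\partial$.
\end{itemize}
Its \emph{duration} is the time spent on sides of the first kind. We claim that, for small $\eps$, every $\eps$-chain ending in $B(\rho_0,\eps)$ has duration at most $T$.

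Otherwise, by deleting initial pieces, we get such chains of duration exactly $T$ with $\eps\to0$. A smooth function on $\R^n$ that extends $\xi_d$ near $K_\partial$ increases with speed at least $1/2$ on sides of the second kind, and has bounded speed on the others. So the total running times are bounded. Along a subsequence, the chains converge uniformly to a Lipschitz path $\rho(\cdot)$ in $K\cup K_\partial$ ending at $\rho_0$, and the indicator functions of the sides of the first kind converge weakly to a function $\alpha$. In the limit,
\[
\dot\rho=\alpha X(\rho)+(1-\alpha)Y(\rho),\qquad\int\alpha=T .
\]
Moreover $\rho\in K$ almost everywhere on $\{\alpha>0\}$, and $\rho\in K_\partial$ almost everywhere on $\{\alpha<1\}$.

Take the primitive of $\alpha$ as a new time $t\in[0,T]$. We obtain a curve of bounded variation over $\overline\Omega\setminus\omega$ that follows $X$ over $\Omega$. In a boundary chart, $(x',\xi')$ follows $-\frac12H'_r$, and
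\[
x_d\ge0,\qquad\dot x_d=\xi_d,\qquad\xi_d^2=r,\qquad d\xi_d=\tfrac12\partial_{x_d}r\,dt+d\nu,
\]
where $\nu\ge0$ is a measure carried by $\{t:x_d(t)=0\}$. Consider a time $t_0$ with $x_d(t_0)=0$.
\begin{itemize}
\item If $r>0$, then $\xi_d(t_0\pm0)=\pm\sqrt r$, which is a reflection.
\item If $r=0$ and $\partial_{x_d}r>0$, then $x_d$ is strictly convex near $t_0$ and $\nu$ has no atom at $t_0$. So the curve follows $X$ near $t_0$.
\item If $r=0$ and $\partial_{x_d}r\le0$, we integrate $\dot r=\xi_d\,\partial_{x_d}r$. For $|t-t_0|\le\delta$ this gives
\[
\xi_d(t)^2\le\partial_{x_d}r(t_0)\,x_d(t)+C\delta^2\sup_{|t'-t_0|\le\delta}|\xi_d(t')| .
\]
Hence $\xi_d(t)=O(|t-t_0|^2)$, and the velocity at $t_0$ is $-\frac12H'_r$.
\end{itemize}
The curve is thus a generalized geodesic of length $T$ that avoids $\omega$ and ends at $\rho_0$, up to reflection. This contradiction proves the claim.

Fix such an $\eps$. For $\rho'\in\R^n$, let $g(\rho')\in[0,\infty]$ be the supremum of the durations of the $\eps$-chains ending at $\rho'$, the empty chain included. Chains can be slightly translated, so $g$ is lower semicontinuous. For $|\rho'-\rho|<\eps/2$ and small $t>0$, adding one side to a chain gives
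\begin{align*}
g(\rho'+tX(\rho))&\ge g(\rho')+t&&\text{if }\rho\in K,\\
g(\rho'+tY(\rho))&\ge g(\rho')&&\text{if }\rho\in K_\partial .
\end{align*}
Take for $G$ the convolution of $e^{-g}$ with a non-negative mollifier supported in $B(0,\eps/2)$.
\end{proof}

\subsection{The microlocal order}
A \emph{test symbol} is a smooth compactly supported function of $(x,\xi)$ in an interior chart, or of $(x,\xi')$ in a boundary chart. We denote by $\Op(c)$ its standard semi-classical quantization \cite{Zw}, applied after a fixed cutoff equal to $1$ near the $x$-support of $c$. These operators preserve $H^2\cap H^1_0$ and are uniformly bounded on $H^2_h$.

For $\rho\in S^*\overline\Omega$, let $\pi\rho=\rho$ over $\Omega$ and $\pi\rho=(x,\xi')$ over $\partial\Omega$. Define $s(\rho)$ as the supremum of the numbers $s_0\le N$ for which $\pi\rho$ has a neighbourhood $\OO$ with
\begin{equation}\label{order}
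\|\Op(c)u\|_{H^2_h}=O(h^{s_0})\quad\text{for all test symbols $c$ supported in }\OO .
\end{equation}
By the symbolic calculus, $s$ does not depend on the charts and is lower semicontinuous on $S^*\overline\Omega$. It takes values in $[0,N]$ and is invariant under reflection. It is not affected by the modification of $u$ in Lemma~\ref{agmon}. The bound \eqref{order} is uniform over \emph{bounded families}, by which we mean bounded sets of test symbols supported in a fixed compact subset of $\OO$.

\begin{prop}\label{local}
Assume \eqref{order}, with $s_0\le N$. Let $v=\Op(c)u$ and $v'=\Op(c')u$, with $c,c'$ in a bounded family. Then
\begin{equation}\label{loc1}
\|Pv\|\le Ch^{s_0+1/2},\qquad\int\sigma|v|_2^2\le Ch^{2s_0+1+\kappa},
\end{equation}
and
\begin{equation}\label{loc2}
Pv=[P,\Op(c)]u+i\frac ahv-2ih\tau v+F,\qquad\int|F|\,|v'|_2\le Ch^{2s_0+1+\kappa}.
\end{equation}
\end{prop}

\begin{proof}
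By \eqref{hyp}, $\sqrt a$ is Lipschitz, so $\{a\ge3h^{5/4}\}$ is at distance at least $h^{5/8}/C$ from $\supp u$. Up to $O(h^\infty)$ in $H^2_h$, the functions $v$ and $v'$ are therefore supported in $\{a\le4h^{5/4}\}$. By Lemma~\ref{comm} in the appendix,
\[
Lv=[P,\Op(c)]u+F_1+F_2,
\]
with $|F_1|\le C\sigma\sum_j|\Op(c_j)u|_2$ and $\|F_2\|\le Ch^{1+N+\kappa}$, the $c_j$ being in a bounded family. Since $\sigma\le Chw$, this gives $\|w^{-1}Lv\|\le Ch^{1+s_0}$. Lemma~\ref{weighted} then yields
\begin{equation}\label{loc3}
\big\|w|v|_2\big\|\le C\Lambda^{1/2}h^{s_0},\qquad\|Pv\|\le C\Lambda^{1/2}h^{s_0+5/8},
\end{equation}
and \eqref{loc1} follows from Lemma~\ref{thin}.

By \eqref{L}, the equation in \eqref{loc2} holds with
\[
F=F_1+F_2-zaPv+(\tau a-h^2\tau^2)v+\zeta\nabla a\cdot h\nabla v .
\]
For $F_1$ and for the last term, use the Cauchy--Schwarz inequality and \eqref{loc1}, applied to $c,c',c_j$. For $F_2$, use $s_0\le N$. By \eqref{small} and \eqref{loc3}, the term $zaPv$ contributes $O(\Lambda h^{2s_0+5/4})$. The remaining term contributes $O(\Lambda^3h^{2s_0+2})$.
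\end{proof}

\begin{lemma}\label{onomega}
We have $s=N$ over $\omega$.
\end{lemma}

\begin{proof}
Where $a>0$, this follows from Lemma~\ref{agmon}. Near a point where $\nabla^2a\ne0$ we have $\sigma\ge h/C$. There \eqref{loc1} gives $s\ge\min(N,s+\kappa/2)$, which forces $s=N$.
\end{proof}

\subsection{Approximate measures}
We do not pass to the limit $h\to0$, because we need to keep polynomial error terms. In a chart, let $\Sigma=\{p=0\}$, intersected with $\{x_d\ge0\}$ if the chart is a boundary chart. The class $S(\langle\xi\rangle^k)$ consists of the symbols all of whose derivatives are $O(\langle\xi\rangle^k)$. Test symbols of both kinds belong to $S(1)$.

\begin{lemma}\label{measure}
Let $v\in H^2\cap H^1_0$ be supported in a chart, with $\|v\|_{H^2_h}\le1$ and $\|Pv\|\le h^{1/2}$. There is a positive measure $\mu=\mu_h$ on $\Sigma$ such that, uniformly for $b,b'$ in bounded sets of $S(\langle\xi\rangle)$,
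\[
(\Op(b)\underline v,\Op(b')\underline v)=\int b\,\overline{b'}\,d\mu+O(h^{1/4}).
\]
\end{lemma}

\begin{proof}
Let $\widetilde\mu$ be the Husimi measure of $\underline v$, that is, the squared modulus of its Gaussian FBI transform \cite[Chapter~13]{Zw}. Since $\underline v$ is bounded in $H^1_h(\R^d)$, the stated formula holds for $\widetilde\mu$, with error $O(h)$. Together with \eqref{trace}, this gives
\[
\int\langle\xi\rangle^2d\widetilde\mu\le C,\qquad\int p^2\langle\xi\rangle^{-2}d\widetilde\mu\le Ch^{1/2}.
\]
The $x$-marginal of $\widetilde\mu$ is the convolution of $|\underline v|^2$ with a Gaussian of width $h^{1/2}$, so $\int(x_d)_-^2\,d\widetilde\mu\le Ch$.

Let $\mu$ be the image of $\widetilde\mu$ under the map $\Pi(x,\xi)=(\widetilde x,\xi/|\xi|_{\widetilde x})$, where $\widetilde x=(x',(x_d)_+)$. For $q\in S(\langle\xi\rangle^2)$ we have
\[
|q-q\circ\Pi|\le C\langle\xi\rangle\big(|p|\langle\xi\rangle^{-1}+(x_d)_-\big),
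\]
and the Cauchy--Schwarz inequality concludes. In an interior chart, take $\widetilde x=x$ and omit $(x_d)_-$.
\end{proof}

\section{Propagation estimate}\label{s5}

Assume \eqref{order}, with $s_0\le N$. Fix a compact set $\mathcal K\subset\OO$ and a test symbol $c^\sharp$ supported in $\OO$ and equal to $1$ near $\mathcal K$. By \eqref{loc1}, Lemma~\ref{measure} applies to a constant multiple of $h^{-s_0}\Op(c^\sharp)u$. After rescaling, we get a measure $\mu$ on $\Sigma$ with
\begin{equation}\label{mu}
(\Op(b)u,\Op(b')u)=\int b\,\overline{b'}\,d\mu+O(h^{2s_0+1/4}).
\end{equation}
Here $b$ and $b'$ may be of the form $c_0+c_1\xi_d$, with $c_0,c_1$ in a bounded family supported in $\mathcal K$. In a boundary chart, they may also be interior test symbols lying over $\mathcal K$.

\begin{prop}\label{transport}
Let $\psi_0,\psi_1$ be real test symbols in a bounded family, supported in $\mathcal K$. Assume that $\psi_0\psi_1\le0$ on $\{x_d=0\}$ in a boundary chart, and that $\psi_1=0$ in an interior chart. Then $\psi=\psi_0+\psi_1\xi_d$ satisfies
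\[
\int(\psi X\psi+\tau\psi^2)\,d\mu\ge-Ch^{2s_0+\kappa}.
\]
\end{prop}

\begin{proof}
Let $v_j=\Op(\psi_j)u$ and $V=v_0+hD_dv_1$. We insert \eqref{loc2} in \eqref{rellich}. In an interior chart, \eqref{rellich} is replaced by the identity $0=\Im(Pv_0,v_0)$. The terms containing $F$ are $O(h^{2s_0+1+\kappa})$. We examine the others in turn.

\smallskip\noindent$\bullet$ \emph{The boundary term.} Let $n=hD_d\Op(c^\sharp)u|_{x_d=0}$. By \eqref{trace}, $\|n\|_\partial^2\le Ch^{2s_0-1/2}$. The boundary value of $hD_dv_j$ is $\Op(\psi_j)n+O(h^\infty)$. By the sharp G\aa rding inequality, the left side of \eqref{rellich} is at most
\[
Ch^2\|n\|_\partial^2+O(h^\infty)\le Ch^{2s_0+3/2}.
\]

\smallskip\noindent$\bullet$ \emph{The damping terms.} Since $v_1$ vanishes on the boundary, they add up to
\[
\Re\Big(\frac ahv_0+hD_d\Big(\frac ahv_1\Big),V\Big)=\int\frac ah|V|^2+\Re\big((D_da)v_1,V\big).
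\]
The first term on the right is non-negative. The second is $O(h^{2s_0+1+\kappa})$ by \eqref{loc1}.

\smallskip\noindent$\bullet$ \emph{The terms in $\tau$.} In the same way they add up to
\[
-2h\tau\|V\|^2=-2h\tau\int\psi^2d\mu+O(\Lambda h^{2s_0+5/4}).
\]

\smallskip\noindent$\bullet$ \emph{The commutators.} The operators $[P,\Op(\psi_j)]$ are of first order in $hD_d$, with principal symbols $-ihH_p\psi_j$. The operator $[P,hD_d]$ is tangential, with principal symbol $-ih\partial_{x_d}r=-ihH_p\xi_d$. By \eqref{loc1},
\[
hD_dV=hD_dv_0+Rv_1+O_{L^2}(h^{s_0+1/2}).
\]
So \eqref{mu} applies to all three terms. As $r=\xi_d^2$ on $\Sigma$, their sum is
\[
-h\int\big(H_p\psi_0+\xi_dH_p\psi_1+\psi_1H_p\xi_d\big)\psi\,d\mu=-2h\int\psi X\psi\,d\mu,
\]
up to $O(h^{2s_0+5/4})$.

\smallskip
Collecting these estimates and dividing by $2h$ proves the proposition.
\end{proof}

\section{Propagation of the order up to the boundary}\label{s6}

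The next statement is a weak form of the inequality $Xs\ge-m$.

\begin{prop}[Minimum principle]\label{minimum}
Let $\rho_1\in S^*\overline\Omega$ satisfy $s(\rho_1)<N$. Let $\varphi$ be real and smooth near $\rho_1$ in $T^*\widetilde\Omega$, and assume that $s+\varphi$ has a local minimum on $S^*\overline\Omega$ at $\rho_1$. If $\rho_1$ lies over $\partial\Omega$, assume that it is incoming, or that it is glancing and $\partial_{\xi_d}\varphi(\rho_1)\ge0$. Then $X\varphi(\rho_1)\le m$.
\end{prop}

\begin{proof}
Suppose that $X\varphi(\rho_1)>m$, and normalize $\varphi(\rho_1)=0$. Put $s_1=s(\rho_1)$, $\eta=\kappa/8$ and $s_0=s_1-\eta$. Choose a neighbourhood $\OO$ of $\pi\rho_1$ in which \eqref{order} holds, and a compact neighbourhood $\mathcal K\subset\OO$ of $\pi\rho_1$. Let $\mu$ be as in Section~\ref{s5}.

\smallskip\noindent\emph{Step 1: the weight.} We construct a real test symbol $\chi$, supported in the interior of $\mathcal K$ and equal to $1$ near $\pi\rho_1$, and a function $\Phi=\varphi_0+\varphi_1\xi_d$. In a boundary chart, $\varphi_0$ and $\varphi_1$ are smooth functions of $(x,\xi')$. In an interior chart, $\varphi_0$ is a smooth function of $(x,\xi)$ and $\varphi_1=0$. We require:
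\begin{itemize}
\item[(a)] $\Phi=0$ at the points of $\Sigma$ above $\pi\rho_1$, and $X\Phi>m$ on $\Sigma\cap\supp\chi$;
\item[(b)] $\varphi_0-|\varphi_1|\sqrt{r_+}\ge-\eta$ on $\supp\chi$, and $\varphi_1\ge0$ on $\{x_d=0\}$;
\item[(c)] $s+\Phi>s_1$ on $\Sigma\cap\supp d\chi$.
\end{itemize}

At an interior point, take $\Phi=\varphi+|\rho-\rho_1|^2$ and $\chi$ with small support.

At a glancing point, take
\[
\Phi=d\varphi(\rho_1)(\rho-\rho_1)+B\big(|(x,\xi')-\pi\rho_1|^2+r\big).
\]
Then $\varphi_1=\partial_{\xi_d}\varphi(\rho_1)\ge0$. Since $r=\xi_d^2$ on $\Sigma$, we have $X\Phi(\rho_1)=X\varphi(\rho_1)$, and for large $B$ we have $\Phi\ge\varphi+|\rho-\rho_1|^2$ on $\Sigma$ near $\rho_1$. Again any $\chi$ with small support works.

At an incoming point, take
\[
\varphi^-=\varphi(x,\xi',-\sqrt r)+|(x,\xi')-\pi\rho_1|^2,\qquad\Phi=\varphi^-+Bx_d\Big(1+\frac{\xi_d}{\sqrt r}\Big),
\]
and $\chi=\chi'(x',\xi')\chi''(x_d)$, with $\chi''=1$ on $[0,\delta/2]$ and $\chi''=0$ for $x_d\ge\delta$. We choose the parameters in the following order.

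First take $\supp\chi'$ and $\delta$ small. Then $|\varphi^-|\le\eta/2$, and (a) and (c) hold on the sheet $\xi_d<0$, where $\Phi=\varphi^-$. On the sheet $\xi_d>0$ we have $\Phi=\varphi^-+2Bx_d$. As $s$ is invariant under reflection, $s+\varphi^->s_1$ on this sheet above $\{x_d=0\}\times\supp d\chi'$. By lower semicontinuity and compactness, this remains true for $0\le x_d\le\delta$ once $\delta$ is decreased. Next take $B$ large. Then (c) also holds for $x_d\ge\delta/2$, and $X\Phi=X\varphi^-+2B\sqrt r>m$ on the sheet $\xi_d>0$. Finally, require $\supp\chi''\subset\{x_d\ge-\eta/(4B)\}$, which gives (b).

\smallskip\noindent\emph{Step 2: the multiplier.} Let $\vartheta\ge0$ be smooth, equal to $1$ on $[-\frac12,\infty)$ and to $0$ on $(-\infty,-1]$. The functions
\[
\mathsf c(t)=\vartheta(t)\cosh\sqrt t,\qquad\mathsf s(t)=\vartheta(t)\frac{\sinh\sqrt t}{\sqrt t}
\]
are smooth and non-negative on $\R$, and each of their derivatives is $O(e^{\sqrt{t_+}})$. Set
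\[
\psi_0=\chi\,h^{2\eta+\varphi_0}\,\mathsf c(\Lambda^2\varphi_1^2r),\qquad\psi_1=-\Lambda\varphi_1\,\chi\,h^{2\eta+\varphi_0}\,\mathsf s(\Lambda^2\varphi_1^2r).
\]
By (b), these symbols form a bounded family and $\psi_0\psi_1\le0$ on $\{x_d=0\}$. On $\{p=0\}$ we have $\psi_0+\psi_1\xi_d=\chi h^{2\eta+\Phi}$. Since $X$ is tangent to $\{p=0\}$, Proposition~\ref{transport} gives
\[
\int(\Lambda X\Phi-\tau)\chi^2h^{2\Phi}d\mu\le\int\chi(X\chi)h^{2\Phi}d\mu+Ch^{2s_0+\kappa-4\eta}.
\]
By (a), $\Lambda X\Phi-\tau\ge1$ on $\Sigma\cap\supp\chi$ for small $h$. Hence
\begin{equation}\label{key}
\int\chi^2h^{2\Phi}d\mu\le C\int_{\supp d\chi}h^{2\Phi}d\mu+Ch^{2s_1+2\eta}.
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.} By (c), there is $\eps\in(0,\eta)$ such that $s+\Phi>s_1+3\eps$ on the compact set $\Sigma\cap\supp d\chi$. Each point $\rho$ of this set has a neighbourhood $W$ in $\Sigma$ on which $\Phi\ge\max(\Phi(\rho)-\eps,-\eta)$. By \eqref{mu} and the definition of $s$, we can also arrange that
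\[
\mu(W)\le C\big(h^{2s(\rho)-2\eps}+h^{2s_0+1/4}\big).
\]
Therefore $\int_Wh^{2\Phi}d\mu\le Ch^{2s_1+2\eps}$. By a finite covering, the right side of \eqref{key} is $O(h^{2s_1+2\eps})$.

By (a), $\pi\rho_1$ has a neighbourhood above which $\chi=1$ and $\Phi\le\eps/2$ on $\Sigma$. For $c$ supported in this neighbourhood, \eqref{key} and \eqref{mu} give $\|\Op(c)u\|^2\le Ch^{2s_1+\eps}$. Also $\|P\Op(c)u\|\le Ch^{s_0+1/2}$ by \eqref{loc1}. Hence $\|\Op(c)u\|_{H^2_h}\le Ch^{s_1+\eps/2}$. Since $s_1<N$, this contradicts $s(\rho_1)=s_1$.
\end{proof}

\begin{prop}\label{main}
Assume \eqref{hyp} and \eqref{seq}. Then $s(\rho)\ge N-mT(\rho)$ at every point $\rho\in S^*\overline\Omega$ with $T(\rho)<\infty$.
\end{prop}

\begin{proof}
Suppose that this fails at $\rho_0$. By Lemma~\ref{onomega}, $\rho_0\in K$. Choose $m'>m$ and $T>T(\rho_0)$ with $s(\rho_0)+m'T<N$. Let $G$ be given by Lemma~\ref{escape}, and set $\varphi=-m'\log G\in[0,\infty]$.

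The lower semicontinuous function $s+\varphi$ attains its minimum on $S^*\overline\Omega$ at some point $\rho_1$, and this minimum is less than $N$. So $s(\rho_1)<N$, the point $\rho_1$ lies in $K$, and $\varphi$ is smooth near $\rho_1$. If $\rho_1$ is outgoing, replace it by its reflection. This leaves $s$ unchanged and does not increase $\varphi$, because $\partial_{\xi_d}G\le0$ on $K_\partial$. If $\rho_1$ is glancing, the same inequality gives $\partial_{\xi_d}\varphi(\rho_1)\ge0$. Proposition~\ref{minimum} now gives $X\varphi(\rho_1)\le m$. But $XG\le-G$ gives $X\varphi(\rho_1)\ge m'$, a contradiction.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{semi}]
For the sequence of Section~\ref{s2}, Proposition~\ref{main} gives $s\ge N-mT_\omega>0$ everywhere. By Lemma~\ref{weighted}, $\|Pu\|\le Ch^{1/2}$. Let $\chi$ and $\widetilde\chi$ be spatial cutoffs in a chart, with $\widetilde\chi=1$ near $\supp\chi$, and apply Lemma~\ref{measure} to a constant multiple of $\widetilde\chi u$. Cover $\Sigma\cap\supp\chi$ by finitely many sets on each of which a test symbol $c$ with $\|\Op(c)u\|\to0$ equals $1$. We obtain $\|\chi u\|\to0$. Hence $\|u\|\to0$, contrary to \eqref{seq}.
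\end{proof}

\section{Optimality}\label{s7}

\begin{proof}[Proof of Theorem~\ref{th4}\,(1)]
Under the assumption on the boundary, generalized geodesics form a continuous flow \cite{MS}. So we may assume that the geodesic starts at an interior point $\rho$, and that it avoids $\supp a$ up to a time $T'>T$.

Take a finite energy solution $v$ of the undamped Dirichlet problem as follows. Its data are compactly supported in $\Omega$ and not in $H^2\times H^1$, and for small $t$ its wave front set lies over the ray issued from $\rho$. By the Melrose--Sj\"ostrand theorem \cite{MS}, $v$ is smooth up to the boundary near $[0,T']\times\supp a$. Hence $F=(0,\dv(a\nabla\partial_tv))$ belongs to $C^\infty([0,T'];\HH)$. With $V=(v,\partial_tv)$, Duhamel's formula gives
\[
e^{t\A}V(0)=V(t)+\int_0^te^{(t-t')\A}F(t')\,dt' .
\]
The integral is $C^1$ in $t$. On the other hand, $V$ is an orbit of the undamped group that starts outside the domain of its generator, so it has no right derivative at $T$. Therefore $e^{T\A}V(0)\notin D(\A)$.
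\end{proof}

\begin{proof}[Proof of Theorem~\ref{th4}\,(2)]
Let $a_0=e^{-1/x}$ for $x>0$ and $a_0=0$ for $x\le0$. Fix $0\le\chi\in C_c^\infty((1,2))$, not identically zero, and set
\[
\ell=\Lambda^{-2},\qquad x_h=\frac2{3\Lambda},\qquad b_h(x)=h^\beta\ell\,\chi(x/\ell)\big(1+\cos(2x/h)\big).
\]
Then $\|b_h\|_{C^\beta}\le C\ell$. We first construct quasimodes for the damping $a_0+b_h$. The estimates below are uniform in the disc $|z+i/h|\le\beta\Lambda$, and all functions are holomorphic in $z$ there.

\smallskip\noindent\emph{Step 1: the absorbed wave.} On $[0,x_h]$ we have $a_0^{(j)}=O(h^{3/2}\Lambda^{2j})$ for each $j$. Put $\theta_0=1+za_0$, and define
\[
y_0=\theta_0^{1/2},\qquad y_{k+1}=\big(\theta_0(1+y_k'/z)\big)^{1/2}.
\]
By induction, $y_{k+1}-y_k=O(h^{k+1})$, together with each of its derivatives. For $y=y_{k+1}$ and $u=\exp(-z\int_0^xy/\theta_0)$, we get
\[
(\theta_0u')'-z^2u=z(y_k'-y_{k+1}')u=O(h^k)\,u .
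\]
Moreover $\Re(zy/\theta_0)\ge a_0/(4h^2)-C\Lambda$, and $a_0\ge h^{15/8}$ for $x\ge\frac45x_h$. So $u$ is bounded on $[0,x_h]$, and is $O(h^\infty)$ with its derivatives on $[\frac9{10}x_h,x_h]$. We cut it off in this last interval. On $[0,2\ell]$, the function $a_0$ and its derivatives are $O(h^\infty)$, so $y=1+O(h^\infty)$ there.

\smallskip\noindent\emph{Step 2: the reflection.} Keep $u$ on $[2\ell,1]$, and continue it to $[-1,2\ell]$ as an exact solution of $(\theta u')'=z^2u$, with $\theta=1+z(a_0+b_h)$. Define functions $A$ and $B$ by
\[
u=Ae^{-zx}+Be^{zx},\qquad\theta u'=z(-Ae^{-zx}+Be^{zx}).
\]
They satisfy $A'=q(-A+Be^{2zx})$ and $B'=q(-Ae^{-2zx}+B)$, where
\[
q=\frac z2(\theta^{-1}-1)=\frac{b_h}{2h^2}(1+o(1))+O(h^\infty).
\]
At $x=2\ell$ we have $A=1+O(h^\infty)$ and $B=O(h^\infty)$. Also $\int|q|=O(h^{\beta-2}\ell^2)=o(1)$, and $e^{-2zx}=e^{2ix/h}(1+o(1))$ on $[0,2\ell]$. Hence $A=1+o(1)$, $B=o(1)$, and
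\[
B(0)=\frac1{2h^2}\int b_he^{2ix/h}dx+o(h^{\beta-2}\ell^2)=(c+o(1))h^{\beta-2}\ell^2,\qquad c=\frac14\int\chi .
\]
As $A$ and $B$ are constant on $[-1,0]$, the condition $u(-1)=0$ reads
\[
e^{2z}=-(c+o(1))h^{\beta-2}\ell^2 .
\]
By Rouch\'e's theorem it has a solution with
\[
\Im z=-1/h+O(1),\qquad\Re z=-\tfrac12(\beta-2)\Lambda+O(\log\Lambda).
\]
Since $k$ is arbitrary and $\|u\|\ge\ell^{1/2}/C$, we have proved the following. For every $n$ and all small $h$, there are such a $z$ and a non-zero $u\in H^2\cap H^1_0$, supported in $[-1,x_h]$, with $\|\PP(z)u\|\le h^n\|u\|$.

\smallskip\noindent\emph{Step 3: a single coefficient.} Take $a=a_0+\sum_jb_{h_j}$, where $h_j\to0$ is chosen inductively. Let $(z_j,u_j)$ be the pair just constructed for $h=h_j$ and $n=j+1$. We take $h_j$ so small that three conditions hold:
\begin{itemize}
\item $\|b_{h_j}\|_{C^\beta}\le2^{-j}$;
\item the earlier terms of the sum vanish on $[-1,x_{h_j}]$;
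\item for each $i<j$, adding $b_{h_j}$ changes $\PP(z_i)u_i$ by at most $2^{-j}h_i^{i+1}\|u_i\|$.
\end{itemize}
Then $\|\PP(z_j)u_j\|\le2h_j^{j+1}\|u_j\|$ for the damping $a$, and \eqref{red} gives the lower bound on the resolvent. The function $a$ is non-negative on $\R$ with bounded second derivative, so it satisfies \eqref{hyp}.

Finally, the generator of an eventually differentiable semigroup satisfies $\|(z-\A)^{-1}\|\le C|\Im z|$ in some region $-b\log|\Im z|\le\Re z\le1$, $|\Im z|\ge\lambda_0$, with $b>0$ \cite[Chapter~2, Theorem~4.7]{Pa}. For $\beta=2$, the points $z_j$ rule this out.
\end{proof}

\appendix
\section{A commutator estimate}

\begin{lemma}\label{comm}
Let $u$ be bounded in $H^2_h$, let $c$ belong to a bounded family of test symbols, and let $\beta<\infty$. Then
\[
[L,\Op(c)]u=[P,\Op(c)]u+F_1+F_2,
\]
where
\[
|F_1|\le C\sigma\sum_j|\Op(c_j)u|_2,\qquad\|F_2\|\le Ch^{\beta-1}.
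\]
The sum is finite, and the $c_j$ belong to a bounded family and are supported in $\supp c$.
\end{lemma}

\begin{proof}
Let $b\in C^\gamma$, $\gamma>0$. In the kernel of $\Op(c)b$, expand $b(y)$ at $y=x$ by Taylor's formula. Schur's test bounds the remainder, and we obtain
\begin{equation}\label{taylor}
[\Op(c),b]=\sum_{1\le|\alpha|<\gamma}\frac{h^{|\alpha|}}{\alpha!}(\partial^\alpha b)\Op(D_\xi^\alpha c)+O_{\mathcal L(L^2)}(h^\gamma).
\end{equation}
For tangential symbols, only tangential multi-indices occur.

In the chart, write $\nabla a\cdot h\nabla=\sum_k(\partial_ka)Y_k$, where the $Y_k$ are first order semi-classical differential operators with smooth coefficients. With $Q=\Op(c)$, formula \eqref{L} gives
\[
[L,Q]-[P,Q]=z[a,Q](P+1)+za[P,Q]-\zeta\sum_k\big([\partial_ka,Q]Y_k+(\partial_ka)[Y_k,Q]\big).
\]
Apply \eqref{taylor} to $a\in C^\beta$ and to $\partial_ka\in C^{\beta-1}$. Since $|z|\le2/h$, the remainders are $O(h^{\beta-1})$ from $H^2_h$ to $L^2$. Every other term is a function bounded by $C\sigma$, multiplying one of the operators
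\[
\Op(D_\xi^\alpha c)(P+1),\qquad\Op(D^\alpha_\xi c)Y_k,\qquad h^{-1}[P,Q],\qquad h^{-1}[Y_k,Q].
\]
By the symbolic calculus, each of these equals $\sum_{|\alpha|\le2}(hD)^\alpha\Op(c_\alpha)$, with $c_\alpha$ bounded and supported in $\supp c$, up to an error $O(h^\beta)$ from $H^2_h$ to $L^2$.
\end{proof}

\end{document}
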